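\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\zeros}{\mathbf 0}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\renewcommand{\bar}{\overline}

\title{Why do token systems stabilize? A counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a token system, agents pay each other for services in an artificial currency.
Sentenac, Yang, and Yu determined when the balances can be kept stable under compatibility constraints, both for a fixed network and for a stochastic block model.
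We give simpler proofs of both results in full generality.
For a fixed network, stability follows from counting how often a balance crosses each level.
For the block model, two lower bounds on the slack of a cut cover all cuts, and no spectral estimate is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Tokens let a group keep account of favors when money cannot change hands, as among hospitals that share a kidney-exchange pool.
The accounts are useful only if credits and debts do not grow without bound.
In the model of \cite{AKTZ}, a random agent asks for service in each period, $d$ random agents are available, and the requester pays one token to whichever of them is selected.
The \emph{minimum-token rule} selects the poorest.

Sentenac, Yang, and Yu~\cite{SYY} let the law of the available agents depend on the requester.
Their general theorem says that a condition on cuts decides whether any rule can stabilize the balances, and that the minimum-token rule then succeeds.
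Their second main result evaluates this condition on a stochastic block model, where only unions of communities and single agents turn out to matter.

\paragraph{Our contributions.}
We reprove both results with no added hypothesis.
The statements belong to \cite{SYY}, and we assume nothing from that paper.

The proof of the general criterion (Theorem~\ref{thm:criterion}) in \cite{SYY} splits the network into components, sorts the balances, bounds the drift of a quadratic function by summation by parts, and invokes the Foster--Lyapunov theorem.
We replace these steps with one observation: a balance cannot fall from $k+1$ to $k\geq0$ more often than it has risen from $k$ to $k+1$.
Under the cut condition, this makes the time spent above level $k$ decay geometrically in $k$.
The converse is one application of Wald's identity.

The proof for block models (Theorem~\ref{thm:sbm}) in \cite{SYY} rests on a spectral norm bound for sparse random graphs~\cite[Theorem~5.2]{LR}.
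It also approximates each agent's chance of being sampled by a weighted degree, controls the error with a further concentration argument, and treats small, intermediate, and large cuts separately.
We replace the spectral theorem with a short union bound.
We apply a Chernoff argument to the sampling chance itself, after conditioning on the graph without the agent, and we handle intermediate and large cuts together.
A similar conditioning shortens the proof of the matching instability result (Proposition~\ref{prop:individual}).

The only outside results we use are basic facts about countable Markov chains, Wald's identity, and the inequalities of Chernoff and Bennett.

\subsection{Related literature}

\paragraph{Token systems.}
\cite{AKTZ} prove stability for symmetric agents with a quadratic potential, and obtain geometric tails with an exponential one.
According to \cite{SYY}, Kerimov~\cite{Ker} proves the criterion by quadratic drift when all requesters share one positive sampling law, and also gives tail bounds.
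We know that work only through this description.

Several of our steps come from \cite{SYY}.
They remark on the comparison with a random walk that we use for the converse, although their proof proceeds through supermartingales.
Our argument that transfers can be undone abridges their proof of irreducibility.
For block models we keep their notion of exposure, their second-order expansion for small cuts, and their use of concavity.
We also follow them in the two degenerate cases of instability, namely bounded degree and zero rate.

\paragraph{Load balancing.}
Subset conditions govern the stability of join-the-shortest-queue systems~\cite{FM}, and short potential-function proofs of stability appear in \cite{CJS,OSZ}.
Bounding each level by the one below it is a classical idea in this area.
It underlies the layered induction of \cite{ABKU}, the mean-field equations of \cite{VDK,Mit,AKTZ}, and the stationary tail estimates of \cite{RM}.
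Here we apply it to sample paths of the finite system, where it yields positive recurrence itself.

\paragraph{Random graphs.}
Our union bound is a weak form of the edge-discrepancy estimate that forms one step of the spectral arguments in \cite{FKS,FO,LR}.
Deleting a vertex to create independence is a standard device.
So is searching for an exceptional vertex inside a small test set, as in lower bounds for community recovery~\cite{ABH}.

\section{Token systems with compatibility constraints}

Fix integers $n,d\geq1$, a probability vector $(p_i)_{i\in[n]}$ with positive entries, and a nonnegative $n\times n$ matrix $W$ with positive row sums.
A set in place of an index denotes a sum, so $p(T)=\sum_{i\in T}p_i$ and $W(i,T)=\sum_{j\in T}W(i,j)$.
Let $P(i,j):=W(i,j)/W(i,[n])$.

The balances $\bs_t=(s_{t,i})_{i\in[n]}\in\mathbb Z^n$ start at $\bs_0=\zeros$.
In period $t\geq1$, independently of the past, we draw a requester $r_t$ from $p$ and then $d$ independent candidates from $P(r_t,\cdot)$.
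Call the set of candidates $A_t$.
A \emph{rule} picks a provider $a_t\in A_t$, possibly at random, using only $(r_t,A_t,\bs_{t-1})$ and in the same way in every period.
One token then moves from $r_t$ to $a_t$, which changes nothing if $a_t=r_t$.
The minimum-token rule picks a candidate of least balance, and may break ties by any rule.

A rule \emph{stabilizes} the system if $\tau:=\inf\{t\geq1:\bs_t=\zeros\}$ has finite mean.

\subsection{Stability criterion}

For $T\subseteq[n]$, let
\[
 q(T):=\Pr(A_t\subseteq T)=\sum_{i}p_iP(i,T)^d
\]
be the probability that the provider is forced to lie in $T$.
Call $T$ \emph{separating} if $P(i,T)=\ind{i\in T}$ for all $i$.
No token ever enters or leaves such a set.
The sets $\emptyset$ and $[n]$ are separating.

\begin{theorem}[{\cite[Theorem~1]{SYY}}]\label{thm:criterion}
If
\begin{equation}
 q(T)<p(T)\qquad\text{for every non-separating }T\subseteq[n],
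 \tag{Cut}\label{eq:cut}
\end{equation}
then the minimum-token rule stabilizes the system.
If \eqref{eq:cut} fails, no rule does.
\end{theorem}

In \cite{SYY} the condition reads $\Pr(A_t\cap S\neq\emptyset)\geq p(S)$, with equality only for separating $S$.
This is \eqref{eq:cut} for $T=[n]\setminus S$, because separating sets are closed under complements and satisfy $q(T)=p(T)$.

The complementary form suggests the proof, which is given in Section~\ref{sec:proof-criterion}.
Under the minimum-token rule, the agents holding at least $k$ tokens are paid only when this is forced.
By \eqref{eq:cut}, for $k\geq1$ they provide less often than they request, by a fixed factor $\rho<1$.
Yet those payments must fund every request made from a balance of at least $k+1$.

\begin{example}\label{ex:star}
Let requests be uniform, and let each requester sample uniformly from her closed neighborhood in a graph.
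Suppose that some component is a star with $2^d$ leaves, and let $T$ consist of its center.
Then $nq(T)>2^d\cdot2^{-d}=np(T)$, so no rule stabilizes the system.
\end{example}

\section{Token systems on stochastic block models}\label{sec:sbm}

We now state the results of \cite{SYY} for random compatibility graphs: first the two obstructions to stability, and then the theorem that there are no others.
The proofs are in Section~\ref{sec:proof-sbm}.

\subsection{Model and cut condition}

Fix $d\geq2$, $m\geq1$, positive numbers $\alpha_1,\dots,\alpha_m$ summing to one, and constants $c_{ij}=c_{ji}>1$ with maximum $c$.
Split $[n]$ into communities $H_i$ of sizes $n_i=\alpha_in$.
Let $L=L_n$ be any sequence with $L_0\leq L\leq n/c$, where $L_0>0$ is fixed.
The graph $G$ joins distinct $u\in H_i$ and $v\in H_j$ with probability $Q_{ij}:=c_{ij}L/n$, independently over pairs.
We write w.h.p.\ for ``with probability tending to one as $n\to\infty$.''

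Requests are uniform, and $W$ is the adjacency matrix of $G$ plus the identity.
Thus $P(u,v)=W(u,v)/D_u$, where $D_u:=W(u,[n])$.
Define the \emph{slack} of $T$ by
\[
 g(T):=n\bigl(p(T)-q(T)\bigr)=|T|-\sum_uP(u,T)^d.
\]
By Theorem~\ref{thm:criterion}, the minimum-token rule stabilizes the system if every nonempty proper set has positive slack, and no rule does if some set has negative slack.

\subsection{Community obstruction}

Put $\lambda_i:=\sum_j\alpha_jc_{ij}\in(1,c]$ and $R(i,j):=\alpha_jc_{ij}/\lambda_i$.
For a set containing a fraction $x_i$ of each $H_i$, the averaged analogue of $g/n$ is
\[
 F(\bx):=\sum_{i}\alpha_i\bigl(x_i-(R\bx)_i^d\bigr),\qquad \bx\in[0,1]^m.
\]
The condition on whole communities is
\begin{equation}
 F(\bx)>0\qquad\text{for every }\bx\in\{0,1\}^m\setminus\{\zeros,\ones\}.
 \tag{Block-Cut}\label{eq:block}
\end{equation}
Replacing $\bx$ with $\ones-\bx$ gives the form used in \cite{SYY}.

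\begin{proposition}[{\cite[Proposition~1]{SYY}}]\label{prop:community}
If $F(\bx)<0$ for some $\bx\in\{0,1\}^m$, then w.h.p.\ no rule stabilizes the system.
\end{proposition}

\subsection{Individual obstruction}

The \emph{exposure} of agent $v$ is $B_v:=\sum_uP(u,v)$.
Since $(1-y)^d\geq1-dy$ on $[0,1]$,
\begin{equation}\label{eq:singleton}
 g([n]\setminus\{v\})\leq dB_v-1.
\end{equation}
One agent with $B_v<1/d$ therefore destroys stability.
For $v\in H_i$, the exponential cost of this event will be $LI_i$, where
\[
 I_i:=\min\Bigl\{K_i(\bx):\bx\in\mathbb R_{\geq0}^m,\ \sum_j\frac{x_j}{\lambda_j}\leq\frac1d\Bigr\},
 \qquad
 K_i(\bx):=\sum_j\Bigl(x_j\ln\frac{x_j}{\alpha_jc_{ij}}-x_j+\alpha_jc_{ij}\Bigr),
\]
and $0\ln0=0$.
The number $I_i\geq0$ is denoted by $I_i(1/d)$ in \cite{SYY}.

\begin{proposition}[{\cite[Proposition~2]{SYY}}]\label{prop:individual}
If $\limsup_nLI_i/\ln n<1$ for some $i$, then w.h.p.\ no rule stabilizes the system.
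\end{proposition}

\subsection{Stability without the two obstructions}

\begin{theorem}[{\cite[Theorem~3]{SYY}}]\label{thm:sbm}
Assume \eqref{eq:block} and
\begin{equation}
 \liminf_{n\to\infty}\frac{LI_i}{\ln n}>1\qquad\text{for every }i\in[m].
 \tag{Exposure}\label{eq:exposure}
\end{equation}
Then w.h.p.\ the minimum-token rule stabilizes the system.
\end{theorem}

For the Erd\H{o}s--R\'enyi graph, take $m=1$, $c_{11}=\lambda$, and $L=\ln n$.
Condition \eqref{eq:block} is empty, and $K_1$ decreases on $[0,\lambda]$, so $I_1=K_1(\lambda/d)=\lambda\bigl(1-\frac{1+\ln d}{d}\bigr)$.
Proposition~\ref{prop:individual} and Theorem~\ref{thm:sbm} thus give the threshold $\lambda=\bigl(1-\frac{1+\ln d}{d}\bigr)^{-1}$ of \cite[Theorem~2]{SYY}.

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof-criterion}

We use two standard facts about countable Markov chains~\cite[Chapter~5]{Dur}.
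If a state is not positive recurrent, the expected fraction of the first $N$ periods spent there tends to zero.
Any state reachable from a positive recurrent state is positive recurrent.

\paragraph{Stability when the condition holds.}
Choose $\rho\in(0,1)$ with $q(T)\leq\rho\,p(T)$ for all non-separating $T$.
Fix a horizon $N$.
For $k\geq1$, let $T_{t,k}:=\{i:s_{t-1,i}\geq k\}$, and count the tokens spent and earned from balances of at least $k$:
\[
 \mathrm{Out}_k:=\sum_{t=1}^N\ind{r_t\in T_{t,k}},\qquad
 \mathrm{In}_k:=\sum_{t=1}^N\ind{a_t\in T_{t,k}}.
\]
The number $\sum_i(s_{t,i}-k)_+$ of tokens above level $k$ starts at zero, stays nonnegative, and has increment at most $\ind{a_t\in T_{t,k}}-\ind{r_t\in T_{t,k+1}}$ in period $t$, even when $a_t=r_t$.
Hence $\mathrm{Out}_{k+1}\leq\mathrm{In}_k$.

A separating set always has total balance zero, so $T_{t,k}$ is empty or non-separating.
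Under the minimum-token rule, $a_t\in T_{t,k}$ exactly when $A_t\subseteq T_{t,k}$.
Conditioning on $\bs_{t-1}$ gives
\[
 \E\,\mathrm{Out}_{k+1}\leq\E\,\mathrm{In}_k
 =\sum_{t=1}^N\E\,q(T_{t,k})
 \leq\rho\sum_{t=1}^N\E\,p(T_{t,k})
 =\rho\,\E\,\mathrm{Out}_k.
\]
Thus $\E\,\mathrm{Out}_k\leq\rho^{k-1}N$.
Since $p(T)\geq\min_ip_i$ for nonempty $T$,
\[
 \frac1N\sum_{t=1}^{N}\Pr\Bigl(\max_is_{t-1,i}\geq k\Bigr)\leq\frac{\rho^{k-1}}{\min_ip_i}
 \qquad\text{for all }N,k\geq1.
\]
Choose $k$ so that the right side is below one.
Only finitely many integer vectors have sum zero and maximum below $k$.
By the first fact, one of them, say $\by$, is positive recurrent and reachable from $\zeros$.

By the second fact, it remains to get back from $\by$ to $\zeros$.
Call $i\to j$ an arc if $P(i,j)>0$.
Every transfer follows an arc, and a transfer along any arc is possible in every state, because $r_t=i$ and $A_t=\{j\}$ force it.
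Given an arc $i\to j$, let $T$ consist of $j$ and all agents reachable from $j$ along arcs.
Then $r_t\in T$ implies $A_t\subseteq T$, so $q(T)\geq p(T)$ and $T$ is separating.
As $P(i,T)>0$, we get $i\in T$.
Each transfer can therefore be undone along a path, and $\zeros$ is reachable from $\by$.

\paragraph{Instability when the condition fails.}
Take any rule and a non-separating $T$ with $q(T)\geq p(T)$.
In period $t$, the total balance of $T$ has increment at least
\[
 Y_t:=\ind{A_t\subseteq T}-\ind{r_t\in T}.
\]
The $Y_t$ are identically distributed with nonnegative mean, and each is independent of the past.
They are not almost surely zero, since $T$ is non-separating, so $\Pr(Y_1=1)>0$.
Suppose that $\E\tau<\infty$.
Then $Y_1+\dots+Y_\tau\leq0$ almost surely, because $\bs_\tau=\zeros$.
Wald's identity, applied from period two onward, gives the contradiction
\[
 \E[Y_1+\dots+Y_\tau\mid Y_1=1]=1+\E[Y_2]\,\E[\tau-1\mid Y_1=1]\geq1.
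\]
This proves Theorem~\ref{thm:criterion}.\qed

\section{Deferred proofs for Section~\ref{sec:sbm}}\label{sec:proof-sbm}

\subsection{Notation and standard estimates}

Implicit constants never depend on $n$ or on the vertices and sets considered.
For $u\in H_i$ and $v\in H_j$, including $u=v$, define
\[
 \bar W(u,v):=Q_{ij},\qquad \bar D_u:=\bar W(u,[n])=\lambda_iL,\qquad
 \bar P(u,v):=\frac{\bar W(u,v)}{\bar D_u}\leq\frac cn.
\]
If $x_j=|T\cap H_j|/n_j$ for all $j$, then $\bar P(u,T)=(R\bx)_i$ for $u\in H_i$, and so
\begin{equation}\label{eq:averaged}
 |T|-\sum_u\bar P(u,T)^d=nF(\bx).
\end{equation}
When $L\to\infty$, we put $\epsilon:=L^{-1/3}$.
The variable $W(u,T)$ has variance at most $cL$ and mean within one of $\bar W(u,T)$, so $\E|W(u,T)-\bar W(u,T)|\leq1+\sqrt{cL}=o(\epsilon L)$.
By Markov's inequality, for any deterministic $T=T_n$, w.h.p.
\begin{equation}\label{eq:l1}
 \sum_u|W(u,T)-\bar W(u,T)|\leq\epsilon Ln,
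 \qquad\text{and likewise}\qquad
 \sum_u|D_u-\bar D_u|\leq\epsilon Ln.
\end{equation}

Let $\varphi(z):=z\ln z-z+1$, and let $X$ be a sum of independent Bernoulli variables with $\E X=\mu$.
Chernoff's inequality~\cite[Theorems~2.1 and~2.8]{JLR} says that $e^{-\mu\varphi(z)}$ bounds $\Pr(X\leq z\mu)$ for $0<z\leq1$, and $\Pr(X\geq z\mu)$ for $z\geq1$.
Next, let $Z$ be a sum of independent centered variables, each at most $b$, with total variance at most $\sigma^2$.
Bennett's inequality~\cite[Theorem~2.9]{BLM} and the bound $\varphi(1+y)\geq\frac y2\ln(1+y)$ for $y\geq0$ give, for $z>0$,
\begin{equation}\label{eq:bennett}
 \Pr(Z\geq z)\leq\exp\Bigl(-\frac{\sigma^2}{b^2}\,\varphi\Bigl(1+\frac{bz}{\sigma^2}\Bigr)\Bigr)
 \leq\Bigl(1+\frac{bz}{\sigma^2}\Bigr)^{-z/(2b)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sbm}}

Note that \eqref{eq:exposure} forces $L\to\infty$ and $I_i>0$ for all $i$.
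Our first lemma compares every cut with its averaged version, with an error proportional to its size.

\begin{lemma}\label{lem:compare}
Under \eqref{eq:exposure}, w.h.p., for all $T\subseteq[n]$ and $\ell\in\{2,d\}$,
\[
 \sum_uP(u,T)^\ell\leq\sum_u\bar P(u,T)^\ell+O(\epsilon)|T|.
\]
\end{lemma}

\begin{proof}
For $u\in H_i$ we have $\lambda_iL\leq\E D_u\leq\lambda_iL+1$, and $\lambda_i=K_i(\zeros)\geq I_i$.
So eventually $\E D_u\geq(1+\delta)\ln n$ for a fixed $\delta>0$.
Since $\varphi(0^+)=1$ and $\varphi(\infty)=\infty$, Chernoff's inequality and a union bound give a constant $\kappa$ such that w.h.p.\ $L/\kappa\leq D_u\leq\kappa L$ for all $u$.
In that case $B_v\leq\kappa^2$ for all $v$.

We claim that w.h.p.
\begin{equation}\label{eq:discrepancy}
 W(U,T)\leq\bar W(U,T)+\epsilon L(|U|+|T|)\qquad\text{for all }U,T\subseteq[n].
\end{equation}
Fix a pair with $|U|+|T|=k\geq1$, and let $n$ be so large that $\epsilon L\geq8$.
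The diagonal contributes at most $k\leq\epsilon Lk/2$ to $W(U,T)$.
The rest is a sum of independent edge indicators with coefficients at most $2$.
Its mean is at most $\bar W(U,T)$, and its variance is at most $4|U||T|cL/n\leq ck^2L/n$.
By \eqref{eq:bennett} with $z=\epsilon Lk/2$, followed by Bernoulli's inequality, the pair violates \eqref{eq:discrepancy} with probability at most
\[
 \Bigl(1+\frac{\epsilon n}{ck}\Bigr)^{-\epsilon Lk/8}\leq\Bigl(\frac{8ck}{\epsilon^2Ln}\Bigr)^k.
\]
There are $\binom{2n}{k}\leq(2en/k)^k$ such pairs, and $\sum_{k\geq1}\bigl(16ec/(\epsilon^2L)\bigr)^k\to0$.
This proves the claim.

Now assume the degree bounds, \eqref{eq:discrepancy}, and the second part of \eqref{eq:l1}.
Given $T$, write $y_u:=P(u,T)$ and $\bar y_u:=\bar P(u,T)\leq c|T|/n$.
Then
\[
 D_u(y_u-\bar y_u)=W(u,T)-\bar W(u,T)+\bar y_u(\bar D_u-D_u)\leq\epsilon L+\Delta_u,
\]
where
\[
 \Delta_u:=\bigl(W(u,T)-\bar W(u,T)-\epsilon L\bigr)_++\bar y_u|D_u-\bar D_u|.
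\]
The first terms of the $\Delta_u$ sum to at most $\epsilon L|T|$, by \eqref{eq:discrepancy} for the set $U$ on which they are positive.
The second terms sum to at most $c\epsilon L|T|$, by \eqref{eq:l1}.
Since $\ell\geq2$ and $y_u\leq1$, convexity gives
\[
 y_u^\ell-\bar y_u^{\,\ell}\leq\ell y_u(y_u-\bar y_u)_+\leq\ell\kappa\,(\epsilon y_u+\Delta_u/L).
\]
Summing over $u$ and using $\sum_uy_u=\sum_{v\in T}B_v\leq\kappa^2|T|$ completes the proof.
\end{proof}

The sharp constant enters through the next lemma.
Once the graph $G-v$ is known, the contributions of the other agents to $B_v$ are independent.

\begin{lemma}\label{lem:exposure}
Under \eqref{eq:exposure}, there is a constant $\eta>0$ such that w.h.p.\ $dB_v\geq1+\eta$ for all $v$.
\end{lemma}

\begin{proof}
It suffices to treat one community $H_i$.
Let $\Lambda(\theta):=\sum_j\alpha_jc_{ij}(1-e^{-\theta/\lambda_j})$.
This function is bounded on $[0,\infty)$, so we may fix $\theta\geq0$ maximizing $\Lambda(\theta)-\theta/d$.
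Then $\Lambda'(\theta)\leq1/d$, with equality if $\theta>0$.
The point $x_j:=\alpha_jc_{ij}e^{-\theta/\lambda_j}$ has $\sum_jx_j/\lambda_j=\Lambda'(\theta)$, so
\begin{equation}\label{eq:dual}
 I_i\leq K_i(\bx)=\Lambda(\theta)-\theta\Lambda'(\theta)=\Lambda(\theta)-\theta/d.
\end{equation}
In particular $\theta>0$.
Fix $\delta>0$ such that eventually $\ln n\leq(I_i-3\delta)L$.

For $v\in H_i$ and $u\neq v$, let $D_u^v:=1+W(u,[n]\setminus\{v\})$.
This number is determined by $G-v$, and it equals $D_u$ when $u$ is adjacent to $v$.
Hence $B_v\geq\sum_{u\neq v}W(u,v)/D_u^v$.
With $\psi(z):=1-e^{-\theta/z}$, we obtain
\[
 \E\bigl[e^{-\theta LB_v}\mid G-v\bigr]\leq\prod_{u\neq v}\bigl(1-\bar W(u,v)\psi(D_u^v/L)\bigr)\leq e^{-L\Lambda_v},
 \quad\text{where }
 \Lambda_v:=\sum_{u\neq v}\frac{\bar W(u,v)}{L}\,\psi(D_u^v/L).
\]
Thus $\E e^{L(\Lambda_v-\theta B_v)}\leq1$, and Markov's inequality gives $\Pr(\Lambda_v-\theta B_v\geq I_i-2\delta)\leq e^{-\delta L}/n$.
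So w.h.p.\ $\theta B_v>\Lambda_v-I_i+2\delta$ for all $v\in H_i$.

Finally, $\Lambda(\theta)=\sum_u\bar W(u,v)\psi(\bar D_u/L)/L$, and $\psi$ is Lipschitz on $(0,\infty)$.
By \eqref{eq:l1}, w.h.p.\ all $v\in H_i$ satisfy
\[
 |\Lambda_v-\Lambda(\theta)|\leq\frac cn+\frac{O(1)}{nL}\sum_u\bigl(|D_u-\bar D_u|+1\bigr)=O(\epsilon)\leq\delta.
\]
With \eqref{eq:dual}, this yields $\theta B_v>\theta/d+\delta$.
\end{proof}

We also need an explicit lower bound on the averaged slack.

\begin{lemma}\label{lem:rounding}
Under \eqref{eq:block}, there is a constant $\gamma>0$ such that $F(\bx)\geq\gamma\bar x(1-\bar x)$ for all $\bx\in[0,1]^m$, where $\bar x:=\sum_i\alpha_ix_i$.
\end{lemma}

\begin{proof}
For $m=1$, we have $F(x)=x-x^d\geq x(1-x)$.
For $m\geq2$, let $\gamma$ be the least value of $F$ on $\{0,1\}^m\setminus\{\zeros,\ones\}$, and let $i\neq j$ index a largest and a smallest coordinate of $\bx$.
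Let $\bX\in\{0,1\}^m$ have independent coordinates and mean $\bx$.
Since $F$ is concave and $F(\zeros)=F(\ones)=0$,
\[
 F(\bx)\geq\E F(\bX)\geq\gamma\Pr(X_i=1,\,X_j=0)=\gamma x_i(1-x_j)\geq\gamma\bar x(1-\bar x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sbm}]
Work on the events of Lemmas~\ref{lem:compare} and~\ref{lem:exposure}.
Let $T$ be nonempty and proper, let $S$ be its complement, and put $\beta:=|S|/n$.
Lemma~\ref{lem:compare} with $\ell=d$, identity \eqref{eq:averaged}, and Lemma~\ref{lem:rounding} give
\[
 g(T)\geq\bigl(\gamma\beta-O(\epsilon)\bigr)|T|.
\]
For a second bound, use $(1-y)^d\leq1-dy+\binom d2y^2$ at $y=P(u,S)$.
Since $\sum_u\bar P(u,S)^2\leq c^2\beta|S|$, Lemma~\ref{lem:exposure} and Lemma~\ref{lem:compare} with $\ell=2$ give
\[
 g(T)\geq\sum_{v\in S}(dB_v-1)-\binom d2\sum_uP(u,S)^2\geq\bigl(\eta-O(\beta+\epsilon)\bigr)|S|.
\]
For large $n$, the first bound is positive when $\beta\geq\sqrt\epsilon$, and the second is positive when $\beta<\sqrt\epsilon$.
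Theorem~\ref{thm:criterion} now gives stability.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:community} and~\ref{prop:individual}}

By passing to subsequences, we may assume that $L$ is bounded or that $L\to\infty$.

Bounded $L$ always gives instability, by the classical count of tree components that is also used in \cite{SYY}.
Put $k:=2^d$, and let $X$ count the components of $G$ that are stars with $k$ leaves inside $H_1$.
Each of the $\Theta(n^{k+1})$ possible stars is a component with probability $\Theta(n^{-k})$, so $\E X=\Theta(n)$.
Two distinct stars that meet cannot both be components.
For two disjoint stars, the joint probability is the product of the individual ones times $(1-Q_{11})^{-(k+1)^2}=1+o(1)$.
Hence $\operatorname{Var}X=o((\E X)^2)$, so w.h.p.\ $X>0$ and Example~\ref{ex:star} applies.
From now on, $L\to\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:community}]
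Let $T$ be the union of the $H_i$ with $x_i=1$.
We have $\bar D_u\geq L$ and
\[
 \bar D_u\bigl(P(u,T)-\bar P(u,T)\bigr)=W(u,T)-\bar W(u,T)+P(u,T)(\bar D_u-D_u).
\]
So \eqref{eq:l1} gives $\sum_u|P(u,T)-\bar P(u,T)|\leq2\epsilon n$ w.h.p.
By \eqref{eq:averaged}, $g(T)\leq n(F(\bx)+2d\epsilon)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:individual}]
Suppose first that $I_i=0$.
The only zero of $K_i$ is $(\alpha_jc_{ij})_j$, so $\sum_j\alpha_jc_{ij}/\lambda_j\leq1/d$.
Let $\boldsymbol e_i$ be the $i$th unit vector.
Since $(1-y)^d>1-dy$ on $(0,1]$,
\[
 F(\ones-\boldsymbol e_i)<d\sum_j\alpha_jR(j,i)-\alpha_i
 =\alpha_i\Bigl(d\sum_j\frac{\alpha_jc_{ij}}{\lambda_j}-1\Bigr)\leq0,
\]
and Proposition~\ref{prop:community} applies.

Now let $I_i>0$, so that $L=O(\ln n)$.
By perturbing a minimizer in the definition of $I_i$, we can fix $\bx\in(0,\infty)^m$ and $\delta>0$ such that $\sum_jx_j/\lambda_j<1/d$ and eventually $LK_i(\bx)\leq(1-\delta)\ln n$.
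Put $k_j:=\lfloor x_jL\rfloor$.

Fix a test set $V\subseteq H_i$ of size $\lfloor n/L^2\rfloor=n^{1-o(1)}$, with complement $V^c$.
Reveal the edges inside $V$ and the edges inside $V^c$.
Each vertex of $V$ has a neighbor in $V$ with probability at most $c/L$, so w.h.p.\ at least half of them have none.
Call these vertices \emph{free}.
Call $u\in V^c$ \emph{typical} if $W(u,V^c)\geq\bar W(u,V^c)-\sqrt\epsilon L$.
A typical $u\in H_j$ has $D_u\geq(\lambda_j-o(1))L$.
By \eqref{eq:l1}, w.h.p.\ at most $\sqrt\epsilon n$ vertices of $V^c$ are not typical, so each $H_j$ contains $n_j'=(1-o(1))n_j$ typical vertices.

Condition on revealed edges with these two properties.
Say that a free vertex \emph{succeeds} if its neighborhood consists of exactly $k_j$ typical vertices from each $H_j$.
These events depend on disjoint sets of unrevealed pairs, so they are independent.
By Stirling's formula, each has probability at least
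\[
 \prod_j\binom{n_j'}{k_j}Q_{ij}^{k_j}(1-Q_{ij})^{n_j}
 =\prod_j\frac{(\alpha_jc_{ij}L)^{k_j}}{k_j!}\,e^{-\alpha_jc_{ij}L+o(L)}
 =e^{-LK_i(\bx)+o(L)}\geq n^{-1+\delta-o(1)}.
\]
There are $n^{1-o(1)}$ free vertices, so w.h.p.\ some $v$ succeeds.
Its exposure satisfies
\[
 B_v\leq\frac1{1+\sum_jk_j}+\sum_j\frac{k_j}{(\lambda_j-o(1))L}=\sum_j\frac{x_j}{\lambda_j}+o(1)<\frac1d,
\]
and \eqref{eq:singleton} gives a set of negative slack.
\end{proof}

\begin{thebibliography}{ABKU99}

\bibitem[ABH16]{ABH}
E.~Abbe, A.~S. Bandeira, and G.~Hall.
Exact recovery in the stochastic block model.
\emph{IEEE Transactions on Information Theory}, 62(1):471--487, 2016.

\bibitem[ABKU99]{ABKU}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
Balanced allocations.
\emph{SIAM Journal on Computing}, 29(1):180--200, 1999.

\bibitem[AKTZ26]{AKTZ}
I.~Ashlagi, S.~Kerimov, O.~Tamuz, and G.~Zhao.
The power of two in token systems.
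\emph{Management Science}, 2026. arXiv:2405.12414.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem[CJS20]{CJS}
J.~Cruise, M.~Jonckheere, and S.~Shneer.
Stability of JSQ in queues with general server-job class compatibilities.
\emph{Queueing Systems}, 2020. arXiv:2001.09921.

\bibitem[Dur19]{Dur}
R.~Durrett.
\emph{Probability: Theory and Examples}.
Cambridge University Press, fifth edition, 2019.

\bibitem[FKS89]{FKS}
J.~Friedman, J.~Kahn, and E.~Szemer\'edi.
On the second eigenvalue of random regular graphs.
In \emph{Proceedings of STOC}, pages 587--598, 1989.

\bibitem[FM01]{FM}
R.~D. Foley and D.~R. McDonald.
Join the shortest queue: stability and exact asymptotics.
\emph{Annals of Applied Probability}, 11(3):569--607, 2001.

\bibitem[FO05]{FO}
U.~Feige and E.~Ofek.
Spectral techniques applied to sparse random graphs.
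\emph{Random Structures \& Algorithms}, 27(2):251--275, 2005.

\bibitem[J{\L}R00]{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem[Ker26]{Ker}
S.~Kerimov.
Work on the stability of token systems, 2026, as cited in \cite{SYY}.

\bibitem[LR15]{LR}
J.~Lei and A.~Rinaldo.
Consistency of spectral clustering in stochastic block models.
\emph{Annals of Statistics}, 43(1):215--237, 2015.

\bibitem[Mit01]{Mit}
M.~Mitzenmacher.
The power of two choices in randomized load balancing.
\emph{IEEE Transactions on Parallel and Distributed Systems}, 12(10):1094--1104, 2001.

\bibitem[OSZ26]{OSZ}
S.~Olesker-Taylor, T.~Sauerwald, and L.~Zanetti.
Graphical balanced allocations with removals.
In \emph{Proceedings of AofA}, LIPIcs 381, article 26, 2026.

\bibitem[RM23]{RM}
D.~Rutten and D.~Mukherjee.
Load balancing under strict compatibility constraints.
\emph{Mathematics of Operations Research}, 2023. arXiv:2008.07562.

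\bibitem[SYY26]{SYY}
F.~Sentenac, M.~Yang, and S.~H. Yu.
When do token systems stabilize? Compatibility constraints and community structure.
arXiv:2610.36744, 2026.

\bibitem[VDK96]{VDK}
N.~D. Vvedenskaya, R.~L. Dobrushin, and F.~I. Karpelevich.
Queueing system with selection of the shortest of two queues: an asymptotic approach.
\emph{Problems of Information Transmission}, 32(1):15--27, 1996.

\end{thebibliography}

\end{document}
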